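\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\iin}{\mathrm{in}_\prec}
\newcommand{\arc}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Symmetric minors and pairs of arcs on a cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conca, De Negri and Welker proved that the $(n-2)$-minors of a generic symmetric $n\times n$ matrix are a Gr\"obner basis whose initial complex is an iterated cone over the boundary of a cyclic polytope, and that the Betti numbers are preserved. We give a short proof, which needs no induction and no prior knowledge of determinantal rings.
\end{abstract}

\maketitle

\section{Introduction}

An initial ideal of a Gorenstein ideal need not be Gorenstein, even if it is square-free. For a number of classical ideals one can nevertheless choose the term order so that the initial complex is an iterated cone over a sphere, see for example \cite{BR,CHT,JW}.

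Fix a field $\KK$, a symmetric $n\times n$ matrix $X=(x_{ij})$ of indeterminates, and the ring $S=\KK[x_{ij}\mid 1\le i\le j\le n]$. Write $I_t$ for the ideal of $t$-minors of $X$, where $2\le t\le n$. By work of Kutz \cite{Kutz} and Goto \cite{Goto}, the ring $S/I_t$ is always Cohen--Macaulay, and is Gorenstein exactly when $n-t$ is even. Conca, De Negri and Welker \cite[Theorem 1.1]{CDW} showed that $I_{n-2}$ degenerates, with no change of Betti numbers, to the Stanley--Reisner ideal of a cyclic polytope. The analogous result for the $(n-1)$-minors of a generic square matrix is due to Conca, Ho\c{s}ten and Thomas \cite[Theorem 8.1]{CHT}.

The proof in \cite{CDW} is the only one we know of. It finds the necessary leading terms through five lemmas and two propositions, by nested inductions on Laplace expansions with many cases. It then shows that no further leading terms occur by using the dimension of $S/I_{n-2}$ and the formula of Harris and Tu \cite{HT} for its multiplicity.

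This note gives a simpler proof, with the same term order and the same complex. One observation replaces the case analysis: once the ends are suitably placed, there is only one way to draw two disjoint paths on a cycle (Lemma \ref{arcs}). The same observation, applied to six minors at a time, also bounds the initial ideal from above (Lemma \ref{upper}). So nothing has to be counted, and the results of Kutz, Goto, and Harris and Tu are not used.

Several of the tools have been used before. Reading the terms of a minor as systems of paths and cycles is classical, see \cite{MODW}. The closest precedent for Lemma \ref{arcs} is the work of Deng and Kretschmer \cite[Section 2]{DK}, who obtain the leading terms of the $(n-1)$-minors of $X$ from single paths in a tree. Lemma \ref{height} is a form of the familiar dimension argument for Gr\"obner degenerations, compare the purity theorem of Kalkbrener and Sturmfels \cite{KS}. Inverting a minor, as in Lemma \ref{upper}, is a standard device. As in \cite{CDW}, the Betti numbers are controlled by the purity of an extremal Gorenstein resolution, for which see Schenzel \cite{Sch}.

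To state the result, put
\[
D=\{x_{11},x_{22},\dots,x_{nn}\},\qquad U=\{x_{12},x_{23},\dots,x_{n-1,n},x_{1n}\}.
\]
The set called $U$ in \cite{CDW} consists of the edges of the $n$-cycle $1,2,4,6,\dots,5,3,1$. It becomes ours when the rows and columns of $X$ are renumbered along that cycle. Hence the following statement includes the order used there.

\begin{Theorem}[Conca, De Negri, Welker]\label{main}
Let $n\ge4$. Let $\prec$ be any (degree) reverse lexicographic order on $S$ in which the variables in $D$ are the largest and those in $U$ come next. Then:
\begin{enumerate}
\item the $(n-2)$-minors of $X$ are a Gr\"obner basis of $I_{n-2}$;
\item $\iin(I_{n-2})$ is square-free and $S/\iin(I_{n-2})$ is Gorenstein;
\item $I_{n-2}$ and $\iin(I_{n-2})$ have the same graded Betti numbers;
\item $\iin(I_{n-2})$ is the Stanley--Reisner ideal of an iterated cone over the boundary complex of the cyclic polytope of dimension $2n-6$ with $2n$ vertices.
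\end{enumerate}
\end{Theorem}

\section{Generalities}

Let $T=\KK[y_1,\dots,y_r]$ be a polynomial ring with a term order $\prec$. We write $\iin(f)$ for the leading monomial of $f\ne0$. We use the following textbook facts.

\begin{enumerate}
\item[(F1)] (Krull's height theorem.) A prime of a Noetherian ring that is minimal over an ideal generated by $s$ elements has height at most $s$ \cite[Theorem 10.2]{Eis}.

\item[(F2)] Given finitely many nonzero polynomials in $T$, there are integer weights on the variables such that, in each of these polynomials, the leading monomial is the only monomial of largest weight \cite[Section 3.1]{HH}.

\item[(F3)] For a homogeneous ideal $I\subseteq T$, the rings $T/I$ and $T/\iin(I)$ have the same Hilbert series, and $\beta_{ij}(T/I)\le\beta_{ij}(T/\iin(I))$ for all $i,j$, see \cite[Chapter 15]{Eis} and \cite[Section 3.3]{HH}.

\item[(F4)] (Gale's evenness condition.) For $m>d\ge2$, the cyclic $d$-polytope with vertex set $[m]=\{1,\dots,m\}$ is simplicial. A $d$-subset of $[m]$ is a facet if and only if the elements of its complement, listed in increasing order, alternate in parity \cite[Theorem 0.7]{Zie}.

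\item[(F5)] The Stanley--Reisner ring of the boundary of a simplicial $d$-polytope with $m$ vertices is Gorenstein, of codimension $m-d$ and $a$-invariant $0$ \cite[Section 5.6]{BH}. Thus its minimal free resolution is self-dual, with $\beta_{ij}=\beta_{m-d-i,\,m-j}$.
\end{enumerate}

The next lemma bounds an initial ideal from above, given generators that need not be a Gr\"obner basis.

\begin{Lemma}\label{height}
Let $\mathfrak p=(y_1,\dots,y_s)$ and $L=(g_1,\dots,g_s)$ be ideals of $T$. If $\iin(g_i)=y_im_i$ with $m_i\notin\mathfrak p$ for all $i$, then $\iin(L)\subseteq\mathfrak p$.
\end{Lemma}

\begin{proof}
Suppose that $0\neq f\in L$ and $\iin(f)\notin\mathfrak p$. Choose weights $w_1,\dots,w_r$ as in (F2) for $f,g_1,\dots,g_s$. If $h$ is one of these polynomials and $w(h)$ is the weight of $\iin(h)$, put
\[
\tilde h=z^{w(h)}\,h(z^{-w_1}y_1,\dots,z^{-w_r}y_r)\in T[z].
\]
Modulo $z$, this is a nonzero scalar multiple of $\iin(h)$. Hence the prime $\mathfrak P=(z,y_1,\dots,y_s)$ contains $L'=(\tilde g_1,\dots,\tilde g_s)$ but not $\tilde f$. Substituting $z^{-w_j}y_j$ for $y_j$ in an expression $f=\sum h_ig_i$ and clearing denominators gives $z^k\tilde f\in L'$ for some $k\ge1$.

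Let $\mathfrak Q$ be a prime with $L'\subseteq\mathfrak Q\subseteq\mathfrak P$. Since $\tilde f\notin\mathfrak Q$, we have $z\in\mathfrak Q$. Then $y_im_i\in\mathfrak Q$, and so $y_i\in\mathfrak Q$, for $i=1,\dots,s$. Thus $\mathfrak P$ is minimal over $L'$. As it has height $s+1$, this contradicts (F1).
\end{proof}

\section{The leading terms}

From now on $\prec$ is an order as in Theorem \ref{main}. By the definition of the reverse lexicographic order, both $W=D$ and $W=D\cup U$ have the following property:
\begin{itemize}
\item[($*$)] a monomial in the variables of $W$ is larger than every monomial of the same degree that involves a variable outside $W$.
\end{itemize}
In particular, the leading monomial of a principal minor of $X$ is the product of its diagonal entries.

Let $C_n$ be the cycle with vertices $1,\dots,n$, read modulo $n$. We identify its edge $\{i,i+1\}$ with the variable $x_{i,i+1}\in U$. The \emph{arc} $\arc ab$ is the path $a,a+1,\dots,b$ in $C_n$; for $a=b$ it is a single vertex. Let $x_P$ be the product of the edges of an arc $P$. To two vertex-disjoint arcs $P$ and $Q$ we attach the square-free monomial
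\[
m(P,Q)=x_P\,x_Q\prod_{i\notin P\cup Q}x_{ii}
\]
of degree $n-2$. For instance, if $n=6$ then $m(\arc13,\arc45)=x_{12}x_{23}x_{45}x_{66}$.

\begin{Lemma}\label{arcs}
Let $P=\arc ab$ and $Q=\arc cd$ be vertex-disjoint arcs. The minor of $X$ obtained by deleting the rows $b,c$ and the columns $a,d$ has leading monomial $m(P,Q)$.
\end{Lemma}

\begin{proof}
The minor is a sum of terms $\pm\prod_i x_{i,\sigma(i)}$, one for each bijection
\[
\sigma\colon[n]\setminus\{b,c\}\longrightarrow[n]\setminus\{a,d\}.
\]
Draw the arrows $i\to\sigma(i)$. They split $[n]$ into directed cycles and two directed paths, possibly of length zero, which start at $a$ and $d$ and end in $\{b,c\}$.

By ($*$), a term involving a variable outside $D\cup U$ is smaller than $m(P,Q)$. For every other term, the two paths run along $C_n$. The path from $a$ avoids $d$, which lies on the other path. Walking backwards from $a$, one can reach neither $c$ nor $b$ without visiting $d$. So this path runs forwards until it meets $b$, and it is $P$. In the same way, the path from $d$ is $Q$ traversed backwards. The term is therefore
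\[
\pm\,x_P\,x_Q\prod_{i\notin P\cup Q}x_{i,\tau(i)},
\]
where $\tau$ is the permutation that $\sigma$ induces on the remaining vertices. Exactly one such $\sigma$ has $\tau=\mathrm{id}$, and it gives $\pm m(P,Q)$. All others give smaller monomials, by ($*$) for $W=D$.
\end{proof}

\section{The initial complex}

Call a set $A\subseteq D\cup U$ \emph{alternating} if it consists of three variables $x_{aa},x_{bb},x_{cc}$ with $a<b<c$, together with one edge from each of the arcs $\arc ab$, $\arc bc$, $\arc ca$. Let $(A)$ be the prime ideal of $S$ generated by $A$, and set
\[
J=\bigcap_{A\text{ alternating}}(A).
\]
Label the variables $x_{11},x_{12},x_{22},x_{23},\dots,x_{nn},x_{1n}$ by $1,\dots,2n$ in this order. The alternating sets become the $6$-subsets of $[2n]$ whose elements alternate in parity. By (F4), these are the complements of the facets of the cyclic $(2n-6)$-polytope with $2n$ vertices. So $J$ is the Stanley--Reisner ideal of the complex in Theorem \ref{main}(4), the cone points being the variables outside $D\cup U$. We compare $J$ with $\iin(I_{n-2})$ in two steps.

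\begin{Lemma}\label{lower}
Every monomial $\mu\in J$ is divisible by some $m(P,Q)$.
\end{Lemma}

\begin{proof}
Suppose first that at most two edges of $C_n$ fail to divide $\mu$. Remove two edges, including all of these. Two arcs $P,Q$ remain, and $m(P,Q)=x_Px_Q$ divides $\mu$.

Otherwise remove all edges that do not divide $\mu$. This cuts $C_n$ into at least three arcs. Mark the vertices $i$ with $x_{ii}\nmid\mu$. If marked vertices $a<b<c$ lay in three different arcs, then each of $\arc ab$, $\arc bc$, $\arc ca$ would contain a removed edge, and we would get an alternating set $A$ with $\mu\notin(A)$. So two of the arcs, say $P$ and $Q$, contain all marked vertices, and $m(P,Q)$ divides $\mu$.
\end{proof}

\begin{Lemma}\label{upper}
For every alternating set $A$ one has $\iin(I_{n-2})\subseteq(A)$.
\end{Lemma}

\begin{proof}
Let $x_{aa},x_{bb},x_{cc}\in A$ with $a<b<c$. Let $Y$ be the principal submatrix of $X$ on $[n]\setminus\{a,b,c\}$, and put $\delta=\det Y$. Then $\iin(\delta)=\prod_{i\ne a,b,c}x_{ii}$ is not in $(A)$. For $i,j\in\{a,b,c\}$, let $\delta_{ij}=\delta_{ji}$ be the $(n-2)$-minor obtained by bordering $Y$ with row $i$ and column $j$ of $X$. Let $L$ be the ideal generated by these six minors.

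The minor $\delta_{aa}$ is principal, while $\delta_{ab}$ omits the rows $b,c$ and the columns $a,c$. Using Lemma \ref{arcs} for the latter, we get
\[
\iin(\delta_{aa})=x_{aa}\,\iin(\delta),\qquad
\iin(\delta_{ab})=m(\arc ab,\arc cc).
\]
Each of these square-free monomials contains exactly one variable of $A$: the first contains $x_{aa}$, and the second contains the edge chosen from $\arc ab$. Permuting $a,b,c$ cyclically accounts for the other four minors and the other four variables of $A$. Lemma \ref{height} now gives $\iin(L)\subseteq(A)$.

Over $S[\delta^{-1}]$ the block $Y$ is invertible. Row and column operations therefore turn $X$ into the direct sum of an identity matrix of size $n-3$ and the Schur complement of $Y$, which is the $3\times3$ matrix $(\delta_{ij}/\delta)$. These operations preserve ideals of minors, so $I_{n-2}S[\delta^{-1}]=LS[\delta^{-1}]$. Thus for $0\ne f\in I_{n-2}$ there is a $k$ with $\delta^kf\in L$, and then $\iin(\delta)^k\,\iin(f)\in(A)$. Since $(A)$ is prime and does not contain $\iin(\delta)$, it contains $\iin(f)$.
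\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{lower}, \ref{arcs} and \ref{upper} give
\[
J\ \subseteq\ \bigl(\iin(M)\mid M\text{ an $(n-2)$-minor of }X\bigr)\ \subseteq\ \iin(I_{n-2})\ \subseteq\ J.
\]
So all these ideals are equal. This proves (1) and (4), and (2) follows from (F5).

It also shows that $J$ is generated in degree $n-2$. Hence, if $1\le i\le5$ and $\beta_{ij}(S/J)\ne0$, then $j\ge n-3+i$. By (F5) the same inequality holds for the pair $(6-i,2n-j)$, and there it reads $j\le n-3+i$. The minimal free resolution of $S/J$ is therefore pure, with the distinct shifts
\[
0,\ n-2,\ n-1,\ n,\ n+1,\ n+2,\ 2n.
\]
Fix $j$. There is an $i_0$ such that $\beta_{ij}(S/J)=0$ for all $i\ne i_0$, and by (F3) also $\beta_{ij}(S/I_{n-2})=0$ for all $i\ne i_0$. The sum $\sum_i(-1)^i\beta_{ij}$ is determined by the Hilbert series, which is the same for both rings. So the Betti numbers agree for $i=i_0$ as well, and (3) follows.
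\end{proof}

\end{document}
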